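\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Maximal regularity for non-autonomous forms\\ by translation in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let the operators $\A(t)$ come from coercive forms with a common domain $V$,
densely embedded in a Hilbert space $H$. Arendt and Monniaux proved that the
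solution of
$$
\dot u(t)+\A(t)u(t)=f(t),\qquad u(0)=u_0,
$$
lies in $H^1(0,T;H)\cap\CC([0,T];V)$ for $f\in L^2(0,T;H)$ and $u_0\in V$,
provided the initial form has the square root property and the increments of
the form are of lower order and satisfy a Dini condition. We give a short proof
of their theorem. We subtract the solution of one autonomous problem, apply the
energy inequality to a translation difference, and use Plancherel's theorem.
Both conclusions follow from the same estimate.
\end{abstract}


\section{Introduction}

In 1961 J.-L.~Lions asked when the weak solution of a parabolic equation
governed by a time-dependent form is a strong solution. Arendt and Monniaux
\cite{AM16} answered this for a class of forms which covers time-dependent
Robin boundary conditions, and our aim is a short proof of their theorem.
The data are two Hilbert spaces $V\hookrightarrow H$, with dense embedding, and
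sesquilinear forms $\fra(t;\cdot,\cdot)$ on $V$, measurable in $t\in[0,T]$,
such that
\begin{equation}\label{form}
|\fra(t;x,y)|\le M\|x\|_V\|y\|_V,\qquad
\Re\fra(t;x,x)\ge\delta\|x\|_V^2\qquad(x,y\in V)
\end{equation}
with $M,\delta>0$ independent of $t$. We write $\A(t)x=\fra(t;x,\cdot)\in V'$,
and $A(t)$ is the restriction of $\A(t)$ to $D(A(t))=\{x\in V:\A(t)x\in H\}$.
By a theorem of Lions, for $f\in L^2(0,T;V')$ and $u_0\in H$ the Cauchy problem
\begin{equation}\label{CP}
\dot u(t)+\A(t)u(t)=f(t),\qquad u(0)=u_0
\end{equation}
has exactly one solution in $H^1(0,T;V')\cap L^2(0,T;V)$. Boundary conditions,
however, are encoded in $D(A(t))$, and to recover them one needs more.

\medskip\noindent
{\bf Problem} (Lions \cite{Li61}). Find conditions on $\fra$ and $u_0$ under
which $f\in L^2(0,T;H)$ implies $\dot u\in L^2(0,T;H)$.

\medskip
This property is called {\em maximal regularity in $H$}; see \cite{ADF17} for a
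survey. For $u_0=0$, H\"older continuity of $\A:[0,T]\to\LL(V,V')$ of order
greater than $\frac12$ is sufficient (Ouhabaz--Spina \cite{OS10}; see
Haak--Ouhabaz \cite{HO15} for Dini moduli and other initial values). Order
$\frac12$ is not, by examples of Fackler \cite{Fa17} and, for differential
operators, Niebel \cite{Ni26}. Less is needed if the increments of $\fra$ are of
lower order. Let $0\le\gamma<1$ and $V_\gamma=[H,V]_\gamma$, and suppose that
\begin{equation}\label{omega}
|\fra(t;x,y)-\fra(s;x,y)|\le\omega(|t-s|)\,\|x\|_V\|y\|_{V_\gamma},
\qquad
\int_0^T\frac{\omega(r)}{r^{1+\gamma/2}}\dd r<\infty,
\end{equation}
for all $s,t\in[0,T]$ and $x,y\in V$, where $\omega:[0,T]\to[0,\infty)$ is
measurable. An example is $\omega(r)=cr^\alpha$ with $\alpha>\frac\gamma2$.

\medskip\noindent
{\bf Theorem} (Arendt--Monniaux \cite[Theorems~4.1 and~4.4]{AM16}).
{\it Assume \eqref{form}, \eqref{omega} and $D(A(0)^{1/2})=V$. If
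$f\in L^2(0,T;H)$ and $u_0\in V$, then the solution of \eqref{CP} belongs to
$H^1(0,T;H)\cap\CC([0,T];V)$.}

\medskip
In \cite{AM16} it is also assumed that $\omega$ is continuous and that
$\omega(r)\le cr^{\gamma/2}$; we need neither. The proof given there freezes the
operator at every time $t$, following Acquistapace and Terreni \cite{AT87}. It
estimates the resulting terms by contour integrals and inverts a Volterra
operator after a large shift of $\A$. All this is done once for the time
derivative and again for continuity in $V$. The same representation formula is
used by Ouhabaz \cite{Ou15}, who obtains maximal $L^p$-regularity with the help
of pseudo-differential operators, and by Achache and Ouhabaz \cite{AO19}, who
reach Sobolev regularity of order $\frac\gamma2$ in time through quadratic
estimates. Dier and Zacher \cite{DZ17} avoid the formula. For Sobolev regularity
of order greater than $\frac\gamma2$, they combine the Lax--Milgram lemma in a
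fractional space with the Hilbert transform, a commutator estimate and a
bootstrap. We do not reprove these extensions.

We freeze the operator only once. If $v$ solves the autonomous problem for
$\A_0=\A(0)$ with the same data, then $w=u-v$ satisfies
$$
\dot w+\A_0w=-g,\qquad g=(\A(\cdot)-\A_0)u,\qquad w(0)=0.
$$
We read this equation in two ways. To estimate $w(\cdot+h)-w$ we put the
perturbation back on the left, where coercivity takes care of it, so that no
smallness and no iteration are needed. This controls the translates of $g$. To
gain regularity we leave the perturbation on the right and take the Fourier
transform. One inequality then gives both $\dot w\in L^2(\R;H)$ and
$\widehat w\in L^1(\R;V)$. Apart from elementary Fourier analysis and the
interpolation inequality for $V_\gamma$, only Lions' theorem and the classical
autonomous theorem are quoted in the proof.

The individual tools are known. Differencing in time is a classical device; our
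Step~2 is the computation which Auscher and Egert \cite[Section~2]{AE16} make
for Lipschitz coefficients, and translation estimates of order $\frac12$ in
$L^2(0,T;V)$ occur in the work of Savar\'e \cite{Sa97}. The use of Plancherel's
theorem goes back to de~Simon \cite{DeS64}. Fractional time regularity with
values in $V$ is the central intermediate step in \cite{DZ17}, which is the
earlier work closest in spirit to ours. The frequency bands of Step~3 come from
the proof of Bernstein's theorem on absolutely convergent Fourier series
\cite[Chapter~I, \S6]{Ka04}. What we contribute is the way these tools are
combined. The application to Robin boundary conditions is derived in
Section~\ref{sec:robin}.


\section{Autonomous forms and the square root property}

The spaces $V$ and $H$ are complex and separable. The pairing
$\langle\cdot,\cdot\rangle$ between the antidual $V'$ and $V$ extends the scalar
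product $(\cdot|\cdot)_H$. For $0\le\gamma\le1$ the complex interpolation space
$V_\gamma=[H,V]_\gamma$ is a Hilbert space in which $V$ is dense, so that
$V_\gamma'\hookrightarrow V'$, and
\begin{equation}\label{interp}
\|x\|_{V_\gamma}\le c\,\|x\|_H^{1-\gamma}\|x\|_V^{\gamma}\qquad(x\in V).
\end{equation}
The letter $c$ stands for constants which depend only on the spaces, the forms,
$\gamma$ and $T$.

In this section $\fra_0$ is a single form satisfying \eqref{form}, with
operators $\A_0\in\LL(V,V')$ and $A_0$. We need one standard resolvent estimate.

\begin{lemma}\label{resolvent}
Let $\tau\in\R\setminus\{0\}$ and $x\in V$. If $y=i\tau x+\A_0x$ belongs to
$V_\gamma'$, then
$$
|\tau|\,\|x\|_H+|\tau|^{1/2}\|x\|_V\le c\,|\tau|^{\gamma/2}\|y\|_{V_\gamma'}.
$$
\end{lemma}

\begin{proof}
Call the left-hand side $N$. The real and imaginary parts of
$\langle y,x\rangle=i\tau\|x\|_H^2+\fra_0(x,x)$ give
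$\delta\|x\|_V^2\le|\langle y,x\rangle|$ and
$|\tau|\,\|x\|_H^2\le|\langle y,x\rangle|+M\|x\|_V^2$. Hence, by \eqref{interp},
$$
N^2\le c\,|\tau|\,|\langle y,x\rangle|
\le c\,|\tau|\,\|y\|_{V_\gamma'}
\Bigl(\frac{N}{|\tau|}\Bigr)^{1-\gamma}\Bigl(\frac{N}{|\tau|^{1/2}}\Bigr)^{\gamma}
=c\,|\tau|^{\gamma/2}\|y\|_{V_\gamma'}N.\qedhere
$$
\end{proof}

The autonomous Cauchy problem is settled by de~Simon's theorem \cite{DeS64} and
the trace theorem \cite[Chapter~1, \S3]{LM68}, the trace space
$[H,D(A_0)]_{1/2}$ being $D(A_0^{1/2})$ \cite{Li62}; see also
\cite[Section~4]{ADF17}.

\begin{theorem}\label{autonomous}
For $f\in L^2(0,\infty;H)$ and $u_0\in D(A_0^{1/2})$ there is a function
$v\in H^1(0,\infty;H)\cap L^2(0,\infty;D(A_0))$ with $\dot v+A_0v=f$ and
$v(0)=u_0$. It is continuous on $[0,\infty)$ with values in $D(A_0^{1/2})$, and
\begin{multline*}
\|\dot v\|_{L^2(0,\infty;H)}+\|A_0v\|_{L^2(0,\infty;H)}
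+\sup_{t\ge0}\|A_0^{1/2}v(t)\|_H\\
\le c\,\bigl(\|A_0^{1/2}u_0\|_H+\|f\|_{L^2(0,\infty;H)}\bigr).
\end{multline*}
\end{theorem}

One says that $\fra_0$ has the {\em square root property} if $D(A_0^{1/2})=V$.
The norms $\|A_0^{1/2}\cdot\|_H$ and $\|\cdot\|_V$ are then equivalent, by the
closed graph theorem. Symmetric forms have this property.


\section{Time-dependent forms}

We use Lions' theorem together with its energy inequality; see \cite{Li61} or
\cite[Chapter~XVIII, \S3]{DL92}.

\begin{theorem}[Lions]\label{lions}
Let $I=(t_0,t_1)$ with $-\infty<t_0<t_1\le\infty$, and let $\fra$ be measurable
in $t\in I$ and satisfy \eqref{form}. For $f\in L^2(I;V')$ and $u_0\in H$,
exactly one $u\in H^1(I;V')\cap L^2(I;V)$ satisfies $\dot u+\A(\cdot)u=f$ and
$u(t_0)=u_0$. Moreover,
\begin{equation}\label{energy}
\delta\,\|u\|_{L^2(I;V)}^2\le\|u_0\|_H^2+\delta^{-1}\|f\|_{L^2(I;V')}^2.
\end{equation}
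\end{theorem}

Inequality \eqref{energy} comes from testing the equation with $u$. As it does
not involve the length of $I$, the case $t_1=\infty$ follows from that of
bounded intervals.

From now on $\fra$ satisfies \eqref{form} and \eqref{omega} with $0\le\gamma<1$.
Since $\omega$ need not be monotone, we replace it by
$$
m(h)=\sup\bigl\{\|\A(t)-\A(s)\|_{\LL(V,V_\gamma')}:
s,t\in[0,T],\ |t-s|\le h\bigr\}.
$$

\begin{lemma}\label{modulus}
The function $h^{-\gamma/2}m(h)$ is bounded on $(0,T]$, tends to $0$ as
$h\to0$, and is integrable with respect to $\mathrm{d}h/h$.
\end{lemma}

\begin{proof}
Let $|t-s|\le h\le T$ and choose an interval $J\subset[0,T]$ of length $h$
containing $s$ and $t$. Averaging the inequality
$\|\A(t)-\A(s)\|\le\omega(|t-r|)+\omega(|r-s|)$ over $r\in J$ gives
$m(h)\le\frac4h\int_0^h\omega(r)\dd r$. Therefore
$$
\frac{m(h)}{h^{\gamma/2}}\le4\int_0^h\frac{\omega(r)}{r^{1+\gamma/2}}\dd r,
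\qquad
\int_0^T\frac{m(h)}{h^{1+\gamma/2}}\dd h
\le4\int_0^T\frac{\omega(r)}{r^{1+\gamma/2}}\dd r,
$$
the second estimate by Tonelli's theorem.
\end{proof}

It costs nothing to allow some freedom in the choice of the frozen form.

\begin{definition}
A {\em reference form} for $\fra$ is a bounded coercive form $\fra_0$ on $V$
which has the square root property and satisfies
$\A(0)-\A_0\in\LL(V,V_\gamma')$.
\end{definition}

Under the hypothesis of \cite{AM16}, the form $\fra(0;\cdot,\cdot)$ itself is a
reference form. Adjusting $M$ and $\delta$, we may assume that $\fra_0$ satisfies
\eqref{form}. By Lemma~\ref{modulus}, the function $\B(t)=\A(t)-\A_0$ is
continuous from $[0,T]$ to $\LL(V,V_\gamma')$.


\section{Maximal regularity and continuity in $V$}

\begin{theorem}\label{main}
Let $\fra$ satisfy \eqref{form} and \eqref{omega} with $0\le\gamma<1$. Suppose
that $\fra(0;\cdot,\cdot)$ has the square root property or, more generally, that
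$\fra$ has a reference form. Then for $u_0\in V$ and $f\in L^2(0,T;H)$ problem
\eqref{CP} has a unique solution $u\in H^1(0,T;H)\cap L^2(0,T;V)$. It satisfies
$u(t)\in D(A(t))$ a.e., it belongs to $\CC([0,T];V)$, and
$$
\|\dot u\|_{L^2(0,T;H)}+\|A(\cdot)u\|_{L^2(0,T;H)}
+\sup_{0\le t\le T}\|u(t)\|_V\le cK,
$$
where $K=\|u_0\|_V+\|f\|_{L^2(0,T;H)}$.
\end{theorem}

\begin{proof}
Uniqueness is part of Theorem~\ref{lions}. We write $\|\cdot\|_{2,X}$ for the
norm of $L^2(\R;X)$, $\widehat\varphi$ for the unitary Fourier transform in
time, and $D_h\varphi=\varphi(\cdot+h)-\varphi$ for $0<h\le T$.

Extend $\fra$ to $\R$ by its values at $0$ and $T$, and extend $f$ by zero. In
the norm of $\LL(V,V_\gamma')$ we then have $\|\B(t)\|\le c$ and
$\|D_h\B(t)\|\le m(h)$ for all $t\in\R$. Let $u$ and $v$ be the solutions on
$(0,\infty)$ given by Theorems~\ref{lions} and~\ref{autonomous}, both with data
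$f$ and $u_0$. Extend them by zero to $t<0$ and put
$$
w=u-v,\qquad g=\B u\in L^2(\R;V_\gamma').
$$
By \eqref{energy}, $\|u\|_{2,V}+\|v\|_{2,V}\le cK$. Since $w(0)=0$, we have
$w\in H^1(\R;V')\cap L^2(\R;V)$ and
\begin{equation}\label{eqw}
\dot w+\A_0w=-g\qquad\text{on }\R.
\end{equation}
It suffices to prove that
\begin{equation}\label{goal}
\|\tau\widehat w\|_{2,H}+\|\widehat w\|_{L^1(\R;V)}\le cK.
\end{equation}
Indeed, Plancherel's theorem and Fourier inversion then give
$w\in H^1(\R;H)\cap\CC(\R;V)$, with $\|\dot w\|_{2,H}+\sup_t\|w(t)\|_V\le cK$.
On $[0,T]$ the same holds for $v$, by Theorem~\ref{autonomous} and the square
root property of $\fra_0$, and hence for $u$. The assertions on $A(\cdot)u$
follow from $\A(\cdot)u=f-\dot u$.

\medskip\noindent
{\tt Step 1:} {\it Translates of $v$.}
By coercivity and Theorem~\ref{autonomous},
\begin{align*}
\delta\int_0^\infty\|D_hv\|_V^2\dd t
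&\le\Re\int_0^\infty(A_0D_hv\,|\,D_hv)_H\dd t\\
&\le2\|A_0v\|_{L^2(0,\infty;H)}\cdot h\|\dot v\|_{L^2(0,\infty;H)}\le cK^2h.
\end{align*}
The negative half-line contributes $\int_0^h\|v\|_V^2\dd t\le cK^2h$, because
$\|v(t)\|_V\le cK$. Thus $\|D_hv\|_{2,V}\le cKh^{1/2}$.

\medskip\noindent
{\tt Step 2:} {\it Translates of $g$.}
Since $g=\B u$ and $u=v+w$,
$$
D_hg=\B D_hw+r_h,\qquad\text{where}\quad r_h=\B D_hv+(D_h\B)\,u(\cdot+h).
$$
By Step~1, $\|r_h\|_{2,V_\gamma'}\le cK(h^{1/2}+m(h))$. Apply $D_h$ to
\eqref{eqw} and move $\B D_hw$ to the left. This shows that $z=D_hw$, which
vanishes for $t\le-h$, solves
$$
\dot z+\A(t)z=-r_h.
$$
The energy inequality \eqref{energy} on $(-h,\infty)$ gives
$\|D_hw\|_{2,V}\le\delta^{-1}\|r_h\|_{2,V'}$. Consequently
\begin{equation}\label{transg}
h^{-\gamma/2}\|D_hg\|_{2,V_\gamma'}\le cK\eta(h),\qquad
\eta(h):=h^{-\gamma/2}\bigl(h^{1/2}+m(h)\bigr).
\end{equation}
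By Lemma~\ref{modulus} and since $\gamma<1$, the function $\eta$ is bounded on
$(0,T]$ and integrable with respect to $\mathrm{d}h/h$. Hence $\eta^2$ is
integrable too.

\medskip\noindent
{\tt Step 3:} {\it Proof of \eqref{goal}.}
By \eqref{eqw}, $(i\tau+\A_0)\widehat w(\tau)=-\widehat g(\tau)$ for almost all
$\tau$. On the band $I_h=\{\tau\in\R:1\le h|\tau|\le2\}$ we have
$|e^{i\tau h}-1|\ge\frac12$. As $\widehat{D_hg}=(e^{i\tau h}-1)\widehat g$,
Lemma~\ref{resolvent} yields
$$
\|\tau\widehat w(\tau)\|_H+h^{-1/2}\|\widehat w(\tau)\|_V
\le c\,h^{-\gamma/2}\|\widehat{D_hg}(\tau)\|_{V_\gamma'}
\qquad\text{a.e. on }I_h.
$$
Take $L^2$-norms over $I_h$, and use Plancherel's theorem and \eqref{transg} on
the right. Since $I_h$ has measure $2/h$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{band}
\|\tau\widehat w\|_{L^2(I_h;H)}+\|\widehat w\|_{L^1(I_h;V)}\le cK\eta(h).
\end{equation}
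If $|\tau|\ge2/T$, the $h\in(0,T]$ with $\tau\in I_h$ form the interval
$[1/|\tau|,2/|\tau|]$, whose measure for $\mathrm{d}h/h$ is $\log2$. So by
Tonelli's theorem and \eqref{band},
\begin{align*}
\log2\int_{|\tau|\ge2/T}\|\tau\widehat w\|_H^2\dd\tau
&\le cK^2\int_0^T\eta(h)^2\,\frac{\mathrm{d}h}{h}\le cK^2,\\
\log2\int_{|\tau|\ge2/T}\|\widehat w\|_V\dd\tau
&\le cK\int_0^T\eta(h)\,\frac{\mathrm{d}h}{h}\le cK.
\end{align*}
The integrals over $|\tau|\le2/T$ are controlled by
$\|\widehat w\|_{2,V}=\|w\|_{2,V}\le cK$. This proves \eqref{goal}.
\end{proof}

\begin{remark}\label{noKato}
As in \cite[Remark~4.3]{AM16}, no square root property is needed for
$u\in H^1(0,T;H)$ if $u_0\in D(A(0)^{1/2})$. Take $\fra_0=\fra(0;\cdot,\cdot)$
and replace $\|u_0\|_V$ by $\|A_0^{1/2}u_0\|_H$ in $K$. Now $\B(t)=0$ for
$t\le0$, so we may set $u(t)=v(t)=v(-t)$ for $t<0$ without changing $w$ or $g$.
Then $v\in H^1(\R;H)\cap L^2(\R;D(A_0))$, and the displayed computation in
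Step~1 can be made on the whole line. Steps~2 and~3 are unchanged.
\end{remark}

\begin{remark}
In the setting of Remark~\ref{noKato}, the bound on $\dot w$ uses only that
$\int_0^T\bigl(\|D_hv\|_{2,V}^2+m(h)^2\bigr)h^{-1-\gamma}\dd h$ is finite. For
the term in $v$ this is true even for $\gamma=1$, since
$$
\int_0^\infty\|D_hv\|_{2,V}^2\,\frac{\mathrm{d}h}{h^2}
=\pi\int_\R|\tau|\,\|\widehat v\|_V^2\dd\tau
\le\frac\pi\delta\,\|A_0v\|_{2,H}\|\dot v\|_{2,H}.
$$
Thus, for any $0\le\gamma\le1$, the condition
$\int_0^Tm(h)^2h^{-1-\gamma}\dd h<\infty$ gives $u\in H^1(0,T;H)$ whenever
$u_0\in D(A(0)^{1/2})$. For $\gamma=1$ this recovers the $L^2$ case of the
theorems of \cite{OS10,HO15} quoted in the introduction.
\end{remark}

We turn to the maximal regularity space
$$
MR_\fra=\bigl\{u\in H^1(0,T;H)\cap L^2(0,T;V):\A(\cdot)u\in L^2(0,T;H)\bigr\},
$$
with norm $\|\dot u\|_{L^2(0,T;H)}+\|\A(\cdot)u\|_{L^2(0,T;H)}$. By coercivity
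this norm dominates that of $L^2(0,T;V)$. We impose no condition on $u(0)$.

\begin{theorem}
Under the hypotheses of Theorem~\ref{main},
$MR_\fra\hookrightarrow\CC([0,T];V)$.
\end{theorem}

\begin{proof}
Let $u\in MR_\fra$. The function $\tilde u(t)=t\,u(T-t)$ vanishes at $0$, and
$$
\dot{\tilde u}(t)+\A(T-t)\tilde u(t)=u(T-t)+t\,(\A u-\dot u)(T-t)
$$
belongs to $L^2(0,T;H)$. The form $\fra(T-t;\cdot,\cdot)$ satisfies \eqref{form}
and \eqref{omega}, and it has the same reference form as $\fra$. By
Theorem~\ref{main}, $u(0)=\tilde u(T)/T$ lies in $V$ and
$\|u(0)\|_V\le c\|u\|_{MR_\fra}$. Now apply Theorem~\ref{main} to $u$, with
$f=\dot u+\A(\cdot)u$.
\end{proof}


\section{The heat equation with Robin boundary conditions}\label{sec:robin}

We close with the application which motivated \cite{AM16}. Let
$\Omega\subset\R^d$ be a bounded Lipschitz domain, $H=L^2(\Omega)$ and
$V=H^1(\Omega)$. For $x\in V$ with $\Delta x\in H$, and $b\in L^2(\partial\Omega)$,
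the equation $\partial_\nu x=b$ means that
$\int_\Omega(\Delta x\,\overline y+\nabla x\cdot\overline{\nabla y})
=\int_{\partial\Omega}b\,\overline y$ for all $y\in V$.

\begin{theorem}[{\cite[Theorem~5.1]{AM16}}]
Let $R:[0,T]\to\LL(L^2(\partial\Omega))$ be H\"older continuous of order
$\alpha>\frac14$. For $u_0\in V$ and $f\in L^2(0,T;H)$, exactly one
$u\in H^1(0,T;H)\cap L^2(0,T;V)$ satisfies $\Delta u\in L^2(0,T;H)$, $u(0)=u_0$
and, for almost all $t$,
$$
\dot u(t)-\Delta u(t)=f(t),\qquad
\partial_\nu u(t)+R(t)u(t)|_{\partial\Omega}=0.
$$
Moreover, $u\in\CC([0,T];V)$.
\end{theorem}

\begin{proof}
Choose $\frac12<\gamma<\min\{1,2\alpha\}$. Then $V_\gamma=H^\gamma(\Omega)$, and
the trace is bounded from $V_\gamma$ to $L^2(\partial\Omega)$
\cite[Theorems~B.8 and~3.38]{McL00}. Hence the form
$$
\frb(t;x,y)=\int_{\partial\Omega}\bigl(R(t)x|_{\partial\Omega}\bigr)\,\overline y
$$
is uniformly bounded on $V\times V_\gamma$ and satisfies \eqref{omega} with
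$\omega(r)=cr^\alpha$. By \eqref{interp} and Young's inequality there is
$\mu\ge0$ with $|\frb(t;x,x)|\le\frac12\|x\|_V^2+\mu\|x\|_H^2$. Put
$\fra_0(x,y)=(x|y)_V+\mu(x|y)_H$ and $\fra=\fra_0+\frb$. Then $\fra$ satisfies
\eqref{form} and \eqref{omega}, and the symmetric form $\fra_0$ is a reference
form for it. By the definition of $\partial_\nu$, the operator $A(t)$ is
$-\Delta+1+\mu$ with the stated boundary condition. So $u$ solves our problem if
and only if $e^{-(1+\mu)t}u$ solves \eqref{CP} with right-hand side
$e^{-(1+\mu)t}f$, and Theorem~\ref{main} applies.
\end{proof}


\end{document}
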